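\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathscr D}
\newcommand{\V}{\mathfrak V}
\newcommand{\ev}{\mathrm e}
\newcommand{\gen}{\mathrm g}

\begin{document}
\title{The sharp scattering threshold\\ for the focusing beam equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the beam equation $u_{tt}+u_{xxxx}+u=|u|^{p-1}u$ on $\R$ in the energy space. For every $p>9$, an even solution with energy below that of the even ground state either scatters or blows up in finite time, according to the sign of the Nehari functional. For all sufficiently large $p$ we prove the corresponding dichotomy with no symmetry assumption. Both theorems rest on one differential inequality for a bounded interaction functional, whose constant we compute. This constant is small enough to give scattering for arbitrary data in the potential well up to half of the threshold, and concentration--compactness then reaches the full threshold for even data. For large powers the same inequality yields a one-pass property, which makes compactness unnecessary. We also obtain scattering for the defocusing equation in an explicit range of energies.
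\end{abstract}

\section{Introduction}
\subsection{Model and setting}
Fourth-order wave equations describe the bending of an elastic beam on a foundation, and were used by Bretherton \cite{Br} as a model of resonant wave interaction. We study
\begin{equation}\tag{B}\label{B}
\partial_t^2u+\partial_x^4u+u=\mu f(u),\qquad f(u)=|u|^{p-1}u,\qquad x\in\R,
\end{equation}
with $u$ real-valued. The equation is focusing for $\mu=1$ and defocusing for $\mu=-1$. We write $\vec u=(u,u_t)$ and equip $\HH=H^2(\R)\times L^2(\R)$ with the norm
\[
\|\vec u\|_\HH^2=\|u\|_{H^2}^2+\|u_t\|_2^2,\qquad
\|u\|_{H^2}^2=\|u_{xx}\|_2^2+\|u\|_2^2 .
\]
Since $f:H^2\to L^2$ is Lipschitz on bounded sets, \eqref{B} is locally well-posed in $\HH$, and a solution continues as long as its norm stays bounded. The energy
\[
E(\vec u)=\frac12\|\vec u\|_\HH^2-\frac\mu{p+1}\|u\|_{p+1}^{p+1}
\]
is conserved. Let $\U(t)$ be the unitary group of the linear equation on $\HH$. A solution \emph{scatters} if it is global and $\U(-t)\vec u(t)$ converges in $\HH$ as $t\to+\infty$ and as $t\to-\infty$.

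Levandosky \cite{Le2} proved low-energy scattering for the beam equation in $\R^n$. The natural lower limit on the power is $1+8/n$, which equals $9$ on the line. Levandosky and Strauss \cite{LS} proved a Morawetz estimate for $n\ge5$ and conjectured that all finite-energy defocusing solutions scatter. Pausader confirmed this for $n\geq5$ in \cite{Pa1} and for $2\le n\le4$ in \cite{Pa2}. The second paper compensates for the lack of Lorentz and Galilean invariance by a virial identity in a direction orthogonal to the momentum. On the line there is no such direction, and we know of no scattering theorem in $\HH$ beyond small data, for either sign.

The focusing equation has stationary solutions \cite{Le1}, so scattering can only hold below a threshold. Put
\[
K_0(\varphi)=\|\varphi\|_{H^2}^2-\|\varphi\|_{p+1}^{p+1},\qquad
\Lambda_\gen=\inf\{\|\varphi\|_{H^2}^2:\varphi\ne0,\ K_0(\varphi)=0\},
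\]
and let $\Lambda_\ev\ge\Lambda_\gen$ be the same infimum over even functions. The general and even ground-state energies are
\[
E_\star=\frac{p-1}{2(p+1)}\Lambda_\star,\qquad\star\in\{\gen,\ev\}.
\]
By analogy with the results of Kenig and Merle \cite{KM} and of Ibrahim, Masmoudi and Nakanishi \cite{IMN} for second-order equations, the sign of $K_0$ should decide the fate of solutions below these levels.

\subsection{Main results}
Our first theorem confirms this for even data in the whole range $p>9$.

\begin{thm}[Even solutions]\label{t:even}
Let $\mu=1$ and $p>9$. Let $\vec u_0=(u_0,u_1)\in\HH$ be even, with $E(\vec u_0)<E_\ev$.
\begin{enumerate}
\item[\textup{(1)}] If $K_0(u_0)\ge0$, the solution scatters.
\item[\textup{(2)}] If $K_0(u_0)<0$, the solution blows up in finite time in both time directions.
\end{enumerate}
\end{thm}

For large powers the symmetry can be dropped.

\begin{thm}[General solutions]\label{t:gen}
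There is $p_0$ such that the following holds for $\mu=1$ and $p\ge p_0$. Conclusions \textup{(1)} and \textup{(2)} are valid for every $\vec u_0\in\HH$ with $E(\vec u_0)<E_\gen$, and in case \textup{(1)}
\[
\int_\R\|u(t)\|_\infty^8\,dt\le64+\frac2{E_\gen-E(\vec u_0)} .
\]
\end{thm}

\begin{Remark}
Neither threshold can be raised, because a minimizer for $\Lambda_\star$ is a stationary solution of energy $E_\star$. Minimizers exist by the usual concentration--compactness argument, as in \cite{Le1}. In the even class, splitting into two reflected bumps is excluded by the inequality $\Lambda_\ev<2\Lambda_\gen$ of Lemma~\ref{l:const}. The proofs below do not use the minimizers.
\end{Remark}

Theorem~\ref{t:even} is deduced from a result for data without symmetry, which includes the endpoint $p=9$. Set
\[
c_0=\frac{4\log2-1}{3\pi}=0.18807\ldots
\]

\begin{thm}[An explicit scattering region]\label{t:half}
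Let $p\ge9$ and $\vec u_0\in\HH$, and write $E=E(\vec u_0)$. The solution scatters and belongs to $L^8_tL^\infty_x$ in each of the following cases.
\begin{enumerate}
\item[\textup{(i)}] $\mu=1$, $K_0(u_0)\ge0$ and $E\le\frac12E_\ev$.
\item[\textup{(ii)}] $\mu=-1$ and $c_0(2E)^4(E/\sqrt2)^{(p-9)/2}<1$. This holds whenever $E\le\frac34$.
\end{enumerate}
\end{thm}

\begin{Remark}
Two cases remain open. One is the defocusing equation at arbitrary energy. The other is the focusing equation for general data when $9<p<p_0$ and $\frac12E_\ev<E<E_\gen$. Our $p_0$ is computable but very large.
\end{Remark}

\subsection{Outline of the proofs}
\noindent\textit{The interaction functional.}
With $\omega=(1+\partial_x^4)^{1/2}$ and $z=u+i\omega^{-1}u_t$, we use a functional $\V(z)$ such that $|\V|\le\frac12$ and
\begin{equation}\label{key}
\frac d{dt}\V(z(t))\le-\frac{\|u\|_\infty^8}{c_0k^4}+\|u\|_\infty^{p-1},
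\qquad k=\|\omega^{1/2}z\|_2^2 .
\end{equation}
Its construction is that of Li, Wang and Zhang \cite{LWZ} for the Boussinesq equation. One integrates a free bilinear density against $\operatorname{sgn}(s)$ and divides by $k^2$, so that only the part of the forcing orthogonal to $\mathbb Cz$ contributes. For the Schr\"odinger equation the underlying bilinear identities go back to \cite{OT,PV}.

The dispersion of \eqref{B} degenerates at zero frequency, and this forces $3/2$ derivatives onto the density. We therefore need new bilinear and interpolation estimates, which are proved in Appendix~\ref{app}. We bound the nonlinear error by the supremum norm alone. The constants matter: at $p=9$ and half the threshold, our bound for the ratio of the two terms in \eqref{key} is about $0.973$.

\medskip\noindent\textit{Even solutions.}
We follow the scheme of Kenig and Merle \cite{KM}. An even sequence can lose compactness through pairs of mirror-image profiles. This links the even threshold to twice the general one, as was shown by Inui \cite{In} for NLS and by Komada and Masaki \cite{KoMa} for the fourth-order NLS. As in \cite{LWZ}, a half-energy theorem disposes of such pairs. A minimal counterexample is then compact without translations, and a virial identity excludes it. The blow-up statements follow from the argument of Payne and Sattinger \cite{PS}.

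\medskip\noindent\textit{General solutions.}
For large $p$, \eqref{key} is a monotonicity formula unless $\|u\|_\infty$ is close to $1$. At such times the energy constraint makes $u_t$ small, and $\V$ is then small because it is odd under time reversal. Hence the amplitude cannot drop substantially and later recover. This is a one-pass statement in the spirit of Nakanishi and Schlag \cite{NS}. Concavity of $\|u\|_2^2$ limits the duration of the single passage.

\subsubsection*{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, $P$ for the first component of a pair, and $D=|\partial_x|$. The Fourier transform is unitary, $\omega(\xi)=\sqrt{1+\xi^4}$, and $S_0(t)=e^{-it\omega}$. Constants $C$ may depend on $p$.

\section{Preliminaries}
\subsection{Spacetime estimates and perturbation theory}
The variable $z=u+i\omega^{-1}u_t$ satisfies $\|\omega z\|_2=\|\vec u\|_\HH$ and
\begin{equation}\label{diag}
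\partial_tz=-i\omega z+i\mu\,\omega^{-1}f(u),\qquad u=\operatorname{Re}z .
\end{equation}
Since $\int(1+\xi^4)^{-1}d\xi=\pi/\sqrt2$, Cauchy--Schwarz gives the first of the inequalities
\begin{equation}\label{sob}
2\sqrt2\,\|u\|_\infty^2\le\|u\|_{H^2}^2,\qquad
\|u\|_\infty^8\le\tfrac4{27}\|u\|_2^6\|u_{xx}\|_2^2 .
\end{equation}
The second follows by optimizing the first over dilations. For complex $z\in H^2$ put
\[
k(z)=\|\omega^{1/2}z\|_2^2,\qquad\D(z)=\big\|D^{3/2}|z|^2\big\|_2^2 .
\]
Lemmas~\ref{l:free} and~\ref{l:dens}, together with $\|z\|_2^2\le k(z)$, give
\begin{equation}\label{two}
\int_\R\D(S_0(s)z)\,ds\le k(z)^2,\qquad
\|z\|_\infty^8\le c_0\,k(z)^2\D(z).
\end{equation}
In particular $\|P\U(t)\vec\psi\|_{L^8_tL^\infty_x}\le C\|\vec\psi\|_\HH$. Moreover, $t\mapsto\|S_0(t)z\|_\infty$ is uniformly continuous and belongs to $L^8$, so
\begin{equation}\label{decay}
\|S_0(t)z\|_\infty\to0\quad\text{as }|t|\to\infty .
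\end{equation}

Let $p\geq9$ and $S(I)=L^p_t(I;L^{2p}_x)$. By H\"older's inequality,
\begin{equation}\label{holder}
\|f(u)\|_{L^1_tL^2_x}=\|u\|_S^p\le
\|u\|_{L^\infty_tL^2_x}\|u\|_{L^8_tL^\infty_x}^8\|u\|_{L^\infty_{t,x}}^{p-9}.
\end{equation}
Write $\mathcal IF(t)=\mu\int_0^t\omega^{-1}\sin((t-s)\omega)F(s)\,ds$. From \eqref{holder} and Minkowski's inequality,
\begin{equation}\label{str}
\|P\U(t)\vec\psi\|_{S(\R)}\le C\|\vec\psi\|_\HH,\qquad
\|\mathcal IF\|_{S(I)}\le C\|F\|_{L^1(I;L^2)}\quad(0\in I).
\end{equation}
A global solution in $S(\R)$ scatters, because $f(u)\in L^1_tL^2_x$. By \eqref{holder}, this applies to every global solution that is bounded in $\HH$ and lies in $L^8_tL^\infty_x$.

\begin{lem}[Perturbation theory]\label{l:pert}
\textup{(i)} For each $B\geq0$ there are $\epsilon_B,C_B>0$ with the following property. Let $u$ solve \eqref{B} on $I\ni0$, and let
\[
v=P\U(t)\vec u(0)+\mathcal If(v)+e,\qquad
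\|v\|_{S(I)}\le B,\qquad\|e\|_{S(I)}\le\epsilon_B .
\]
Then $\|u-v\|_{S(I)}\le C_B\|e\|_{S(I)}$.

\textup{(ii)} For $\vec\psi\in\HH$ and either choice of sign, there is a solution $v$ near $t=\pm\infty$ with $\|\vec v(t)-\U(t)\vec\psi\|_\HH\to0$ as $t\to\pm\infty$.
\end{lem}
\begin{proof}
Let $d=u-v$. For $0<T\in I$, \eqref{str} gives
\[
\|d\|_{S(0,T)}\le\|e\|_{S(I)}+C\int_0^T\|v\|_{2p}^{p-1}\|d\|_{2p}\,dt+C\|d\|_{S(0,T)}^p .
\]
The last term can be absorbed as long as $C\|d\|_{S(0,T)}^{p-1}\le\frac12$. Divide $(0,T)$ into $O_B(1)$ intervals on which $C\|v\|_S^{p-1}\le\frac14$. Induction over these intervals yields $\|d\|_{S(0,T)}\le C_B\|e\|_{S(I)}$. If $\epsilon_B$ is small, continuity in $T$ closes the argument. Negative times are treated in the same way.

For (ii), the norm of $P\U(t)\vec\psi$ in $S(T,\infty)$ is small for large $T$. Hence
\[
v\mapsto P\U(t)\vec\psi-\mu\int_t^\infty\omega^{-1}\sin((t-s)\omega)f(v(s))\,ds
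\]
is a contraction on a small ball of $S(T,\infty)$. Its fixed point has $f(v)\in L^1_tL^2_x$, which gives the stated limit. The other sign follows by time reversal.
\end{proof}
Taking $v=0$ in (i), we obtain
\begin{equation}\label{small}
\|u\|_{S(I)}\le C\|P\U(t)\vec u(0)\|_{S(I)}\quad\text{if the right side is small enough.}
\end{equation}

\subsection{Variational structure}
In this subsection $\mu=1$. Define
\[
\K^+_\star=\{\vec u:E(\vec u)<E_\star,\ K_0(u)\ge0\},\qquad
\K^-_\star=\{\vec u:E(\vec u)<E_\star,\ K_0(u)<0\},
\]
where all functions are required to be even when $\star=\ev$. We also use
\[
K_2(u)=2\|u_{xx}\|_2^2-\frac{p-1}{2(p+1)}\|u\|_{p+1}^{p+1}.
\]
Multiplying $u\neq0$ by the constant that places it on $\{K_0=0\}$ shows that
\begin{equation}\label{sharp}
K_0(u)\ge\|u\|_{H^2}^2\Big(1-\big(\|u\|_{H^2}^2/\Lambda_\star\big)^{(p-1)/2}\Big).
\end{equation}
We combine this with the identity
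\begin{equation}\label{EK}
E(\vec u)=\frac12\|u_t\|_2^2+\frac{p-1}{2(p+1)}\|u\|_{H^2}^2+\frac{K_0(u)}{p+1}.
\end{equation}

\begin{lem}\label{l:var}
The sets $\K^\pm_\star$ are invariant under the flow, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] Solutions in $\K^+_\star$ are global, with $\|\vec u(t)\|_\HH^2\le\frac{2(p+1)}{p-1}E(\vec u)<\Lambda_\star$.
\item[\textup{(ii)}] If $p>9$, $\vec u\in\K^+_\star$ and $u\ne0$, then $K_2(u)>0$.
\item[\textup{(iii)}] Solutions in $\K^-_\star$ blow up in finite time in both directions.
\end{enumerate}
\end{lem}
\begin{proof}
If $\|u\|_{H^2}^2\le\Lambda_\star$, then $K_0(u)\ge0$ by \eqref{sharp}. If $K_0(u)\ge0$, then $\frac{p-1}{2(p+1)}\|\vec u\|_\HH^2\le E(\vec u)$ by \eqref{EK}. So when $E<E_\star$ the value $\|u\|_{H^2}^2=\Lambda_\star$ cannot occur, and $\K_\star^+$ and $\K_\star^-$ are the regions below and above it. This proves invariance and (i).

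For (ii), let $u_\lambda=\lambda^{1/2}u(\lambda\,\cdot)$ and $j(\lambda)=E(u_\lambda,0)$. Then $j'(1)=K_2(u)$, and $\lambda^{-3}j'(\lambda)$ is decreasing because $p>9$. If $K_2(u)\le0$, we get $j(\lambda)<E_\star$ for all $\lambda\ge1$. But $\|u_\lambda\|_{H^2}^2=\Lambda_\star$ for some $\lambda>1$, a contradiction.

For (iii), let $y=\|u\|_2^2$. Since $\|u\|_{H^2}^2>\Lambda_\star$,
\begin{align*}
y''&=(p+3)\|u_t\|_2^2+(p-1)\|u\|_{H^2}^2-2(p+1)E\\
&\ge(p+3)\|u_t\|_2^2+2(p+1)(E_\star-E).
\end{align*}
If the solution were global forward, then eventually $y'>0$, while $yy''\ge\frac{p+3}4(y')^2$. The function $y^{-(p-1)/4}$ would then be positive, concave and strictly decreasing on a half-line, which is impossible. Time reversal gives the other direction.
\end{proof}
Part (iii) proves the blow-up statements in Theorems~\ref{t:even} and~\ref{t:gen}.

\section{Dynamics below the ground-state energy}
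\subsection{Monotonicity and the proof of Theorem~\ref{t:half}}
For $z\in H^2\setminus\{0\}$ define
\[
\mathfrak M(z)=\frac12\int_\R\operatorname{sgn}(s)\,\D(S_0(s)z)\,ds,\qquad
\V(z)=\frac{\mathfrak M(z)}{k(z)^2}.
\]

\begin{lem}\label{l:V}
The functional $\V$ is $C^1$ on $H^2\setminus\{0\}$, satisfies $|\V|\le\frac12$, and vanishes on real functions. Its real differential obeys
\begin{equation}\label{dV}
|d\V(z)[\zeta]|\le\frac2{\sqrt{k(z)}}\,\min_{\lambda\in\mathbb C}\|\omega^{1/2}(\zeta-\lambda z)\|_2 .
\end{equation}
\end{lem}
\begin{proof}
The bound on $\V$ follows from \eqref{two}. If $z$ is real, then $S_0(-s)z=\overline{S_0(s)z}$, so $\mathfrak M(z)=0$.

Let $W=\omega^{1/2}z$. In the notation of Lemma~\ref{l:free},
\[
\mathfrak M(z)=\tfrac12\big\langle\mathcal Bh_W,\operatorname{sgn}(s)\mathcal Bh_W\big\rangle .
\]
This is a continuous real polynomial in $W\in L^2$, so $\V$ is $C^1$. Since $\V(\lambda z)=\V(z)$ for complex $\lambda\neq0$, the differential vanishes on $\mathbb Cz$. We may therefore assume that $\beta=\omega^{1/2}\zeta$ is orthogonal to $W$ in complex $L^2$. Then $dk(z)[\zeta]=0$, and the variation of $h_W$ is
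\[
\dot h=\hat\beta\otimes\overline{\hat W}+\hat W\otimes\overline{\hat\beta}.
\]
Its two terms are orthogonal, so $\|\dot h\|_2^2=2k\|\beta\|_2^2$. By Lemma~\ref{l:free},
\[
|d\mathfrak M(z)[\zeta]|\le\|\mathcal Bh_W\|_2\|\mathcal B\dot h\|_2
\le k\cdot\sqrt2\cdot\sqrt{2k}\,\|\beta\|_2 .
\]
Division by $k^2$ gives \eqref{dV}.
\end{proof}

\begin{pro}\label{p:mono}
Every nonzero solution of \eqref{B}, with either sign $\mu$, satisfies \eqref{key}.
\end{pro}
\begin{proof}
A shift of the integration variable gives
\[
\V(S_0(\tau)z)-\V(z)=-k^{-2}\int_0^\tau\D(S_0(s)z)\,ds .
\]
The integrand is continuous because $H^2$ is an algebra. By Duhamel's formula for \eqref{diag},
\[
z(t+\tau)=S_0(\tau)z(t)+i\mu\tau\,\omega^{-1}f(u(t))+o(\tau)\quad\text{in }H^2 .
\]
Since $\V$ is $C^1$, it follows that
\[
\frac d{dt}\V(z)=-\frac{\D(z)}{k^2}+d\V(z)[i\mu\,\omega^{-1}f(u)].
\]
By \eqref{two}, the first term is at most $-\|u\|_\infty^8/(c_0k^4)$. For the second, let $\lambda=\frac12\|u\|_\infty^{p-1}$. Using $\omega\ge1$ and $\operatorname{Re}z=u$, we find
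\begin{align*}
\|\omega^{-1/2}f(u)-\lambda\omega^{1/2}z\|_2^2
&=\|\omega^{-1/2}f(u)\|_2^2-2\lambda\int|u|^{p+1}+\lambda^2k\\
&\le\int|u|^{p+1}\big(|u|^{p-1}-2\lambda\big)+\lambda^2k\le\lambda^2k .
\end{align*}
So \eqref{dV} bounds the second term by $2\lambda=\|u\|_\infty^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
We may assume $\vec u_0\ne0$. It suffices to show that the solution is global, bounded in $\HH$, and satisfies
\begin{equation}\label{theta}
\theta:=\sup_t\,c_0k^4\|u\|_\infty^{p-9}<1 .
\end{equation}
Indeed, integrating \eqref{key} and using $|\V|\le\frac12$ then gives
\[
\int_\R\|u\|_\infty^8\,dt\le\frac{c_0\sup_tk^4}{1-\theta}<\infty,
\]
and scattering follows from \eqref{holder}.

In case (ii) we have $k\le\|\vec u\|_\HH^2\le2E$, and $\|u\|_\infty^2\le E/\sqrt2$ by \eqref{sob}. This gives \eqref{theta}.

In case (i), Lemma~\ref{l:const} gives $E\le\frac12E_\ev<E_\gen$. By Lemma~\ref{l:var} the solution is global, with
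\[
\|\vec u\|_\HH^2\le\tfrac12\Lambda_\ev<1.9,\qquad\|u\|_\infty^2<0.68 .
\]
The second inequality in \eqref{sob} now yields
\[
\|u\|_{p+1}^{p+1}\le\|u\|_\infty^8\|u\|_2^2\le\tfrac4{27}(1.9)^4\|u_{xx}\|_2^2\le2\|u_{xx}\|_2^2 .
\]
Since $\omega\le\frac12(1+\omega^2)=\omega^2-\frac12\xi^4$ and $p+1\ge10$, we obtain
\[
k\le\|\vec u\|_\HH^2-\tfrac12\|u_{xx}\|_2^2
\le\|\vec u\|_\HH^2-\tfrac2{p+1}\|u\|_{p+1}^{p+1}=2E\le E_\ev .
\]
Hence $\theta\le c_0E_\ev^4(0.68)^{(p-9)/2}<0.98$ by Lemma~\ref{l:const}.
\end{proof}

\subsection{Compactness analysis}
For the rest of this section $\mu=1$ and $p>9$. We need an even version of the profile decomposition of Bahouri and G\'erard \cite{BG}; compare \cite{In,KoMa,LWZ}.

\begin{lem}[Even profile decomposition]\label{l:prof}
Let $\vec\varphi_n$ be even and bounded in $\HH$. Along a subsequence there are finitely or countably many nonzero $\vec\psi^j\in\HH$, and parameters $(t_n^j,x_n^j)$, such that
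\[
\vec\varphi_n=\sum_{j\le J}G_n^j\,\U(-t_n^j)\vec\psi^j+\vec r_n^J .
\]
Each $t_n^j$ is identically zero or tends to $\pm\infty$, and each index is of one of two types.
\begin{itemize}
\item \emph{Centered:} $x_n^j=0$, $\vec\psi^j$ is even, $G_n^j$ is the identity, and $m_j=1$.
\item \emph{Escaping:} $x_n^j\to+\infty$, $G_n^j\psi=\psi(x-x_n^j)+\psi(-x-x_n^j)$, and $m_j=2$.
\end{itemize}
Moreover, $|t_n^j-t_n^l|+|x_n^j-x_n^l|\to\infty$ for $j\ne l$, and
\begin{gather}
\|\vec\varphi_n\|_\HH^2=\sum_{j\le J}m_j\|\vec\psi^j\|_\HH^2+\|\vec r_n^J\|_\HH^2+o_n(1),\label{dec1}\\
E(\vec\varphi_n)=\sum_{j\le J}m_jE(\U(-t_n^j)\vec\psi^j)+E(\vec r_n^J)+o_n(1),\label{dec2}\\
\lim_{J\to\infty}\limsup_{n\to\infty}\|P\U(t)\vec r_n^J\|_{S(\R)}=0 .\label{rem}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{decay} and strong continuity, $(\U(t_n)\vec\psi)(\cdot+x_n)\rightharpoonup0$ whenever $|t_n|+|x_n|\to\infty$.

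Start from $\vec r_n^0=\vec\varphi_n$. Given the even remainder $\vec r_n^J$, put
\[
\delta_J=\limsup_n\|P\U(t)\vec r_n^J\|_{L^\infty_{t,x}},
\]
and stop if $\delta_J=0$. Otherwise, along a subsequence, choose $t_n$ and $x_n\ge0$ with $|P\U(t_n)\vec r_n^J|(x_n)\ge\delta_J/2$. Let $\vec\psi$ be a weak limit of $(\U(t_n)\vec r_n^J)(\cdot+x_n)$. Point evaluation is continuous on $H^2$, so $\|\vec\psi\|_\HH\ge\delta_J/2$.

A bounded sequence $t_n$ or $x_n$ may be replaced by $0$, which changes $\vec\psi$ by an isometry. If $x_n=0$, the limit is even. If $x_n\to\infty$, the weak limit in the frame $(t_n,-x_n)$ is the reflection of $\vec\psi$. In both cases we subtract $G_n\U(-t_n)\vec\psi$. The new remainder is even and tends weakly to zero in the frames $(t_n,\pm x_n)$.

These frames diverge from all earlier ones, since $\vec r_n^J$ tends weakly to zero in those and $\vec\psi\neq0$. So the subtraction preserves the earlier weak limits, and expanding the norm gives \eqref{dec1}. After a diagonal extraction we have $\sum\delta_J^2<\infty$. Then \eqref{rem} follows from \eqref{holder}, because $p>9$.

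Finally, by \eqref{decay} the terms with $|t_n^j|\to\infty$ have first components tending to zero in $L^{p+1}$. Applying the Br\'ezis--Lieb lemma \cite{BL} in each of the remaining frames gives \eqref{dec2}.
\end{proof}

Define
\begin{gather*}
A(E)=\sup\{\|u\|_{S(\R)}:\vec u(0)\in\K_\ev^+,\ E(\vec u)\le E\},\\
E_c=\sup\{0<E<E_\ev:A(E)<\infty\}.
\end{gather*}
By \eqref{small} and Lemma~\ref{l:var}, $E_c>0$.

\begin{pro}\label{p:PS}
Suppose $E_c<E_\ev$. Let $u_n$ be solutions in $\K_\ev^+$ such that
\[
\limsup_n E(\vec u_n)\le E_c,\qquad
\|u_n\|_{S(0,\infty)}\to\infty,\qquad\|u_n\|_{S(-\infty,0)}\to\infty .
\]
Then $\vec u_n(0)$ has a subsequence converging in $\HH$.
\end{pro}
\begin{proof}
\textit{Step 1: the nonlinear profiles.}
Apply Lemma~\ref{l:prof} to $\vec u_n(0)$. By Lemma~\ref{l:var}, $\limsup\|\vec u_n(0)\|_\HH^2<\Lambda_\ev$. By \eqref{dec1}, the centered profiles and, for large $n$, the remainders have squared norm below $\Lambda_\ev$. The escaping profiles have squared norm below $\Lambda_\ev/2<\Lambda_\gen$.

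By \eqref{sharp} and \eqref{EK}, each $\U(-t_n^j)\vec\psi^j$ and each remainder therefore has $K_0\ge0$, and has energy at least $\frac25$ of its squared norm. Let $e_j=\lim_nE(\U(-t_n^j)\vec\psi^j)$. Then $e_j\ge\frac25\|\vec\psi^j\|_\HH^2$, and
\begin{equation}\label{budget}
\sum_{j\le J}m_je_j+\tfrac25\limsup_n\|\vec r_n^J\|_\HH^2\le E_c .
\end{equation}
Let $v^j$ be a solution with $\|\vec v^j(-t_n^j)-\U(-t_n^j)\vec\psi^j\|_\HH\to0$. It is provided by the Cauchy problem or by Lemma~\ref{l:pert}(ii), and its energy is $e_j$.

If $j$ is escaping, then $e_j\le E_c/2$, so $v^j\in S(\R)$ by Theorem~\ref{t:half} and \eqref{holder}. If $j$ is centered and $e_j<E_c$, then $v^j$ is an even solution in $\K_\ev^+$, and $v^j\in S(\R)$ by the definition of $E_c$.

\medskip\noindent\textit{Step 2: some centered profile has energy $E_c$.}
Suppose not. Then every $v^j$ lies in $S(\R)$. By \eqref{small}, $\|v^j\|_S^2\le Ce_j$ for all but finitely many $j$, so
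\[
B^2:=\sum_jm_j\|v^j\|_{S(\R)}^2<\infty .
\]
Put $V_n^J=\sum_{j\le J}G_n^jv^j(t-t_n^j)$ and $w_n^J=P\U(t)\vec r_n^J$. Write $V_n^J=\sum_av_n^a$, listing the two members of each escaping pair separately. For $a\ne b$, approximation in $S(\R)$ by compactly supported functions gives
\[
\|v_n^av_n^b\|_{L^{p/2}_tL^p_x}+\big\||v_n^a|^{p-1}v_n^b\big\|_{L^1_tL^2_x}\to0 .
\]
Expanding $(V_n^J)^2$ shows that $\limsup_n\|V_n^J\|_{S(\R)}\le B$ for every $J$. Also,
\begin{multline*}
\Big|f(V_n^J+w_n^J)-\sum_af(v_n^a)\Big|\\
\le C_J\sum_{a\ne b}|v_n^a|^{p-1}|v_n^b|+C\big(|V_n^J|+|w_n^J|\big)^{p-1}|w_n^J| .
\end{multline*}
By \eqref{rem}, the right side tends to zero in $L^1_tL^2_x$ as $n\to\infty$ and then $J\to\infty$. The data of $V_n^J+w_n^J$ at $t=0$ differ from $\vec u_n(0)$ by $o_n(1)$ in $\HH$.

In view of \eqref{str}, Lemma~\ref{l:pert}(i) applies with $v=V_n^J+w_n^J$ and bound $B+1$, once $J$ and then $n$ are large. It bounds $\|u_n\|_{S(\R)}$, a contradiction.

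\medskip\noindent\textit{Step 3: the time parameter.}
By Step 2 and \eqref{budget} there is exactly one profile, and
\[
\vec u_n(0)=\U(-t_n)\vec\psi+o(1)\quad\text{in }\HH .
\]
If $t_n\to-\infty$, then $\|P\U(t)\vec u_n(0)\|_{S(0,\infty)}\to0$, and \eqref{small} contradicts the hypothesis. If $t_n\to+\infty$, the same happens on $(-\infty,0)$. Hence $t_n=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:even}}
It remains to prove that $E_c=E_\ev$. Suppose that $E_c<E_\ev$.

\medskip\noindent\textit{Step 1: a compact solution.}
There are solutions $u_n$ in $\K_\ev^+$ with $\limsup E(\vec u_n)\le E_c$ and $\|u_n\|_{S(\R)}\to\infty$. After a time translation their norms diverge on both half-lines. By Proposition~\ref{p:PS}, a subsequence of the data converges. Let $u$ be the solution with the limiting data. It lies in $\K_\ev^+$ and has energy at most $E_c$.

Its $S$ norm is infinite on both half-lines, since otherwise Lemma~\ref{l:pert}(i) with $v=u$ would bound the corresponding norm of $u_n$. In particular $E(\vec u)>0$. Applying Proposition~\ref{p:PS} to arbitrary time translates of $u$, we see that its orbit has compact closure $\mathcal C\subset\K_\ev^+\setminus\{0\}$.

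A solution $v$ with data in $\mathcal C$ cannot vanish identically for $0\le t\le1$. So $\int_0^1K_2(v(t))\,dt>0$ by Lemma~\ref{l:var}(ii). This integral depends continuously on the data. Hence there is $c>0$ with
\begin{equation}\label{K2}
\int_t^{t+1}K_2(u(s))\,ds\ge c\qquad\text{for all }t .
\end{equation}

\medskip\noindent\textit{Step 2: the virial identity.}
Take $\phi\in C_c^\infty(\R)$ with $\phi(x)=x$ on $[-1,1]$. Put $\varphi=R\phi(\cdot/R)$ and
\[
I_R(t)=\int u_t\big(\varphi u_x+\tfrac12\varphi'u\big)\,dx .
\]
The operator $\varphi\partial_x+\frac12\varphi'$ is skew-adjoint, and integration by parts gives
\[
I_R'=-\int\Big(2\varphi'u_{xx}^2+2\varphi''u_xu_{xx}+\tfrac12\varphi'''uu_{xx}
-\tfrac{p-1}{2(p+1)}\varphi'|u|^{p+1}\Big)dx .
\]
This is computed for data in $H^4\times H^2$, a space preserved by the flow, and extends to $\HH$ by continuous dependence. Since $\mathcal C$ is compact, we can fix $R$ so large that $|I_R'+K_2(u)|\le c/2$ at all times. Then \eqref{K2} gives $I_R(n)\le I_R(0)-cn/2$ for every positive integer $n$. This contradicts $|I_R|\le CR$ and proves the theorem.\qed

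\section{Dynamics without symmetry}
\subsection{The one-pass property}
Let $\mu=1$, and write $h(t)=\|u(t)\|_\infty^2$. If $\|\vec u\|_\HH^2\le3$ at all times, then \eqref{sob} gives
\[
\|u(t)-u(s)\|_\infty^8\le48|t-s|^6 .
\]
So there is an absolute constant $\tau_0>0$ such that $h$ needs time at least $\tau_0$ to move between $0.9$ and $0.95$. Fix $0<\epsilon\le0.05$ with
\begin{equation}\label{eps}
8\sqrt\epsilon<\tau_0/50 .
\end{equation}
By Lemma~\ref{l:const} we can choose $p_0>9$ such that, for $p\ge p_0$,
\[
\Lambda_\gen\le2\sqrt2+\epsilon<3,\qquad(1-\epsilon)^{(p-9)/2}\le\tfrac1{32}.
\]
Let $u$ be a nonzero solution in $\K_\gen^+$ for such a power. Then $k\le\|\vec u\|_\HH^2<\Lambda_\gen<3$. Since $81c_0<16$, \eqref{key} gives
\begin{equation}\label{low}
\frac d{dt}\V(z(t))\le-\frac{h(t)^4}{32}\qquad\text{whenever }h(t)\le1-\epsilon .
\end{equation}

\begin{pro}[One-pass]\label{p:one}
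If $t_1<t_2$ and $h(t_1),h(t_2)\ge1-\epsilon$, then $h\ge0.9$ on $[t_1,t_2]$.
\end{pro}
\begin{proof}
Consider first any time at which $h\ge1-\epsilon$. The two inequalities in \eqref{sob} give
\[
\|u_t\|_2^2\le\Lambda_\gen-2\sqrt2\,h\le4\epsilon,\qquad
\|u\|_2^6\ge\tfrac94h^4\ge1 .
\]
Along the segment $z_\sigma=u+i\sigma\omega^{-1}u_t$, $0\le\sigma\le1$, we have $k(z_\sigma)\ge\|u\|_2^2\ge1$. Since $\V(z_0)=0$, \eqref{dV} yields
\begin{equation}\label{Vsmall}
|\V(z)|\le2\|\omega^{-1/2}u_t\|_2\le4\sqrt\epsilon .
\end{equation}

Now suppose that $h(t_*)<0.9$ for some $t_*\in(t_1,t_2)$. Let $(a,b)$ be the component of $\{h<1-\epsilon\}$ that contains $t_*$. It contains an interval of length $\tau_0$ on which $h\ge0.9$. By \eqref{low},
\[
\V(z(a))-\V(z(b))\ge\frac{(0.9)^4}{32}\,\tau_0>\frac{\tau_0}{50}.
\]
But \eqref{Vsmall} holds at both $a$ and $b$, and this contradicts \eqref{eps}.
\end{proof}

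\subsection{Proof of Theorem~\ref{t:gen}}
Let $u$ be as above and put $\delta=E_\gen-E(\vec u)>0$. Let $I$ be the convex hull of $\{t:h(t)\ge1-\epsilon\}$, which may be empty. Set $\alpha(t)=\|u\|_{H^2}^2/\Lambda_\gen<1$. By Proposition~\ref{p:one} and \eqref{sob}, $\alpha\ge0.8$ on $I$. There \eqref{sharp} and \eqref{EK} give
\[
K_0(u)\ge\Lambda_\gen\,\alpha(1-\alpha^2)\ge\Lambda_\gen(1-\alpha),\qquad
\|u_t\|_2^2\le\Lambda_\gen(1-\alpha)-2\delta .
\]
Therefore
\[
\frac d{dt}\int uu_t\,dx=\|u_t\|_2^2-K_0(u)\le-2\delta\qquad\text{on }I .
\]
Since $|\int uu_t|\le\frac32$, the length of $I$ is at most $3/(2\delta)$. As $h^4\le81/64$, we get $\int_Ih^4\,dt\le2/\delta$.

The complement of $I$ consists of at most two intervals, on which \eqref{low} holds. Because $|\V|\le\frac12$, each contributes at most $32$ to $\int h^4\,dt$. This proves the stated bound, and scattering follows from \eqref{holder}.\qed

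\appendix
\section{Auxiliary estimates}\label{app}
\subsection{The free density estimate}
\begin{lem}\label{l:free}
There is a linear operator $\mathcal B:L^2_{\xi,\eta}\to L^2_{s,q}$ with $\|\mathcal B\|\le\sqrt2$ and the following property. If $z\in H^2$, $W=\omega^{1/2}z$ and $h_W=\hat W\otimes\overline{\hat W}$, then
\[
\|\mathcal Bh_W(s,\cdot)\|_2^2=\D(S_0(s)z),\qquad\|\mathcal Bh_W\|_{L^2_{s,q}}\le k(z).
\]
\end{lem}
\begin{proof}
Define
\[
\mathcal Bh(s,q)=\frac{|q|^{3/2}}{\sqrt{2\pi}}\int
e^{-is(\omega(\eta+q)-\omega(\eta))}\frac{h(\eta+q,\eta)}{\sqrt{\omega(\eta+q)\omega(\eta)}}\,d\eta .
\]
Then $\mathcal Bh_W(s,\cdot)$ is the Fourier transform of $D^{3/2}|S_0(s)z|^2$. The function $\omega'(\xi)=2\xi^3/\omega(\xi)$ is strictly increasing. So for $q\ne0$ we may take $\omega(\eta+q)-\omega(\eta)$ as the variable of integration. Plancherel's theorem in $s$ gives
\[
\|\mathcal Bh\|_2^2=\iint\kappa\,|h|^2\,d\xi\,d\eta,\qquad
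\kappa(\xi,\eta)=\frac{|\xi-\eta|^3}{2|\xi^3\omega(\eta)-\eta^3\omega(\xi)|}.
\]

We claim that the denominator is at least $|\xi-\eta|(\xi^2+\eta^2)$. If $\xi\eta\le0$, it is at least
\[
2(|\xi|^3+|\eta|^3)\ge(|\xi|+|\eta|)(\xi^2+\eta^2).
\]
Otherwise we may assume $0<\eta<\xi$. Then $\eta^2\omega(\xi)\le\xi^2\omega(\eta)$, so the denominator is at least $2\xi^2(\xi-\eta)$. This proves the claim, and hence
\[
\kappa(\xi,\eta)\le1-\frac{2\xi\eta}{\xi^2+\eta^2}\le2 .
\]
The bound on $\|\mathcal B\|$ follows. Finally, with $g=|\hat W|^2$,
\[
\iint\frac{\xi\eta}{\xi^2+\eta^2}g(\xi)g(\eta)\,d\xi\,d\eta
=\int_0^\infty\Big(\int\xi e^{-r\xi^2}g(\xi)\,d\xi\Big)^2dr\ge0 .
\]
Therefore $\|\mathcal Bh_W\|_2^2\le(\int g)^2=k^2$.
\end{proof}

\subsection{A density inequality}
\begin{lem}\label{l:dens}
If $\rho\in L^1\cap H^2(\R)$, then $\|\rho\|_\infty^4\le c_0\|\rho\|_1^2\|D^{3/2}\rho\|_2^2$.
\end{lem}
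\begin{proof}
For $L>0$,
\[
\rho(x)=\frac1{2L}\int_{x-L}^{x+L}\rho
+\frac1{\sqrt{2\pi}}\int\Big(1-\frac{\sin Lq}{Lq}\Big)\hat\rho(q)e^{ixq}\,dq .
\]
By Cauchy--Schwarz,
\[
\|\rho\|_\infty\le\frac{\|\rho\|_1}{2L}+L\sqrt{\frac{I_0}\pi}\,\|D^{3/2}\rho\|_2,\qquad
I_0=\int_0^\infty\frac{(q-\sin q)^2}{q^5}\,dq .
\]
Optimizing in $L$ gives the inequality with constant $4I_0/\pi$. Three integrations by parts give
\[
24I_0=\int_0^\infty\frac{8\sin q-4\sin2q}{q^2}\,dq+2\int_0^\infty\Big(\frac{\sin q}q\Big)'dq .
\]
The first integral equals $8\int_0^\infty(\cos q-\cos2q)\,dq/q=8\log2$, and the last term equals $-2$. Thus $4I_0/\pi=c_0$.
\end{proof}

\subsection{Verification of the margins}
\begin{lem}\label{l:const}
For $p\ge9$,
\[
2\sqrt2\le\Lambda_\gen\le\Lambda_\ev<3.8,\qquad c_0E_\ev^4(0.68)^{(p-9)/2}<0.98 .
\]
Moreover, $\Lambda_\gen\to2\sqrt2$ as $p\to\infty$.
\end{lem}
\begin{proof}
If $\varphi\ne0$ and $K_0(\varphi)=0$, then $\|\varphi\|_2^2\le\|\varphi\|_\infty^{p-1}\|\varphi\|_2^2$. So $\|\varphi\|_\infty\ge1$, and $\Lambda_\gen\ge2\sqrt2$ by \eqref{sob}. Conversely, every even $\varphi\ne0$ gives
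\begin{equation}\label{test}
\Lambda_\ev\le\|\varphi\|_{H^2}^2\big(\|\varphi\|_{H^2}^2/\|\varphi\|_{p+1}^{p+1}\big)^{2/(p-1)} .
\end{equation}
As $p\to\infty$ the right side tends to $\|\varphi\|_{H^2}^2/\|\varphi\|_\infty^2$. This equals $2\sqrt2$ when $\hat\varphi=(1+\xi^4)^{-1}$, which proves the limit.

Now take $\varphi=\exp(-x^2/(2\sqrt3))$. Then $\|\varphi\|_2^2=(\sqrt3\pi)^{1/2}$, and
\[
\|\varphi\|_{H^2}^2=\tfrac54\|\varphi\|_2^2,\qquad
\|\varphi\|_{p+1}^{p+1}=\sqrt{\tfrac2{p+1}}\,\|\varphi\|_2^2 .
\]
So \eqref{test} gives
\[
\Lambda_\ev\le\ell_p:=\tfrac54(\sqrt3\pi)^{1/2}\Big(\frac{25(p+1)}{32}\Big)^{1/(p-1)},\qquad
E_\ev\le b_p:=\frac{p-1}{2(p+1)}\ell_p .
\]
For $p\ge9$ we have $\log\frac{25(p+1)}{32}>2$. Hence
\begin{gather*}
\frac d{dp}\log\ell_p<\frac1{p^2-1}-\frac2{(p-1)^2}<0,\\
\frac d{dp}\log b_p<\frac3{p^2-1}-\frac2{(p-1)^2}<\frac1{64}.
\end{gather*}
The first line gives $\Lambda_\ev\le\ell_9=3.770\ldots$ At $p=9$ we have $b_9^4=15\sqrt5\,\pi^2/64$, so
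\[
c_0b_9^4=\frac{5\sqrt5\,\pi\,(4\log2-1)}{64}=0.9728\ldots
\]
The second line then gives
\[
c_0b_p^4(0.68)^{(p-9)/2}\le c_0b_9^4\big(e^{1/16}\sqrt{0.68}\big)^{p-9}<0.98,
\]
because $e^{1/16}\sqrt{0.68}<0.88$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} H. Bahouri and P. G\'erard, High frequency approximation of solutions to critical nonlinear wave equations, \emph{Amer. J. Math.} 121 (1999).
\bibitem{Br} F. P. Bretherton, Resonant interactions between waves. The case of discrete oscillations, \emph{J. Fluid Mech.} 20 (1964).
\bibitem{BL} H. Br\'ezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, \emph{Proc. Amer. Math. Soc.} 88 (1983).
\bibitem{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi, Scattering threshold for the focusing nonlinear Klein--Gordon equation, \emph{Anal. PDE} 4 (2011).
\bibitem{In} T. Inui, Global dynamics of solutions with group invariance for the nonlinear Schr\"odinger equation, \emph{Commun. Pure Appl. Anal.} 16 (2017).
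\bibitem{KM} C. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006).
\bibitem{KoMa} K. Komada and S. Masaki, Scattering of solutions with group invariance for the fourth-order nonlinear Schr\"odinger equation, \emph{Nonlinearity} 37 (2024).
\bibitem{Le1} S. Levandosky, Stability and instability of fourth-order solitary waves, \emph{J. Dynam. Differential Equations} 10 (1998).
\bibitem{Le2} S. Levandosky, Decay estimates for fourth order wave equations, \emph{J. Differential Equations} 143 (1998).
\bibitem{LS} S. Levandosky and W. Strauss, Time decay for the nonlinear beam equation, \emph{Methods Appl. Anal.} 7 (2000).
\bibitem{LWZ} X. Li, J. Wang and J. Zhang, Global dynamics of even solutions to the generalized Boussinesq equation, arXiv:2609.39356.
\bibitem{NS} K. Nakanishi and W. Schlag, Global dynamics above the ground state energy for the focusing nonlinear Klein--Gordon equation, \emph{J. Differential Equations} 250 (2011).
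\bibitem{OT} T. Ozawa and Y. Tsutsumi, Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations, \emph{Differential Integral Equations} 11 (1998).
\bibitem{Pa1} B. Pausader, Scattering and the Levandosky--Strauss conjecture for fourth-order nonlinear wave equations, \emph{J. Differential Equations} 241 (2007).
\bibitem{Pa2} B. Pausader, Scattering for the beam equation in low dimensions, \emph{Indiana Univ. Math. J.} 59 (2010).
\bibitem{PS} L. E. Payne and D. H. Sattinger, Saddle points and instability of nonlinear hyperbolic equations, \emph{Israel J. Math.} 22 (1975).
\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009).
\end{thebibliography}
\end{document}
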